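\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}{Question}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Rea}{\mathbb{R}}
\newcommand{\Disc}{\mathbb{D}}
\newcommand{\Circ}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}

\begin{document}

\title[Almost transitive spaces beyond the pseudo-arc]{Polish spaces of commutative $C^*$-norms.\\ Almost transitive spaces beyond the pseudo-arc}
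\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura and Rambla disproved Wood's conjecture by showing that the complex space $C_0(L)$ is almost transitive when $L$ is the pseudo-arc with one point removed. It has been suggested that this is the only separable example of dimension greater than one. We show that it is not.

Every metrizable continuum is a continuous image of a metrizable continuum $K$ such that $C_0(K\setminus\{o\})$ is almost transitive for some $o\in K$. There are continuum many pairwise non-isometric separable almost transitive spaces $C_0(L)$, and their isometry relation is not smooth. The examples are found by Baire category in Polish spaces of seminorms, following the approach of C\'uth, Dole\v{z}al, Doucha and Kurka.
\end{abstract}

\maketitle

\section*{Introduction}

A Banach space is \emph{almost transitive} if the orbits of its isometry group are dense in the unit sphere. This notion grew out of Mazur's rotation problem; see the survey \cite{CFR}. Wood \cite{Wood} conjectured in 1982 that a space $C_0(L)$ with the supremum norm is almost transitive only when $L$ is a singleton. Greim and Rajagopalan \cite{GR} confirmed this for real scalars. For complex scalars the conjecture is false: Kawamura \cite{Kaw} and Rambla \cite{Ram} proved independently that the pseudo-arc with one point removed is a counterexample.

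Let us call a non-degenerate metrizable continuum $K$ with a distinguished point $o$ a \emph{Wood continuum} if the complex space $C_0(K\setminus\{o\})$ is almost transitive. Such continua are very special. For example, they are one-dimensional by a result of Cabello S\'anchez \cite{CS02}. Non-metrizable counterexamples to Wood's conjecture come from ultrapowers. Boro\'nski and Smith \cite{BS} found another non-metrizable one, and they showed that the pseudo-circle with a generic distinguished point is not a Wood continuum. To our knowledge, the pseudo-arc has remained the only metrizable example. Cabello S\'anchez, Ferenczi and Randrianantoanina \cite[Section~1.5]{CFR} suggest that there is no other. That is, they expect that the one-point compactification of $L$ is the pseudo-arc whenever $L$ has more than one point and the complex space $C_0(L)$ is separable and almost transitive.

Our first result refutes this.

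\begin{thmx}\label{thm:A}
\begin{enumerate}
\item Every metrizable continuum is a continuous image of a Wood continuum (see Theorem~\ref{thm:generic}).
\item There is a Wood continuum which is neither tree-like nor planar. In particular, it is not the pseudo-arc (see Corollary~\ref{cor:solenoid}).
\end{enumerate}
\end{thmx}

One could still hope to replace the pseudo-arc by a manageable list of examples. The next result shows that there is no such list.

\begin{thmx}\label{thm:B}
\begin{enumerate}
\item There is a family of $2^{\aleph_0}$ Wood continua, none of which is a continuous image of another. Hence there are $2^{\aleph_0}$ pairwise non-isometric separable almost transitive spaces $C_0(L)$ (see Theorem~\ref{thm:many}).
\item No metrizable continuum maps onto all Wood continua (see Theorem~\ref{thm:many}).
\item Separable almost transitive spaces $C_0(L)$ cannot be classified up to isometry by real numbers in a Borel way (see Theorem~\ref{thm:nonsmooth}).
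\end{enumerate}
\end{thmx}

The method comes from the papers \cite{CDDK1,CDDK2} of C\'uth, Dole\v{z}al, Doucha and Kurka. They code a separable Banach space by a pseudonorm on a fixed countable vector space, and give the set of codes the topology of pointwise convergence. A neighborhood then sees only a finite piece of the space, and Baire category can be applied to isometry classes. We use the same coding for commutative $C^*$-algebras; $C^*$-seminorms were used as codes already in \cite{FTT}. Applied directly, the method only finds the known example again, as the following consequence of classical theorems of Bing shows.

\begin{thmx}\label{thm:C}
In the Polish space of codes, the example of Kawamura and Rambla is the only non-zero space whose isometry class is a $G_\delta$-set. The isometry class of any other non-zero space is dense and meager (see Theorem~\ref{thm:Gdelta}).
\end{thmx}

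We therefore change the space of codes in two ways. First, we make an action of a free group part of the code, so that almost transitivity follows from a $G_\delta$-condition. Second, we pass to the closed set of codes which map onto a prescribed continuum. The main step is to show that the $G_\delta$-condition stays dense in this closed set.

Several ingredients have earlier sources. Adjoining isometries one at a time in order to reach almost transitivity goes back to Lusky \cite{Lus}. Separable almost transitive spaces $C_0(L)$ were extracted from transitive ones by a closing-off argument in \cite{CS98}. Our amalgamation lemma is a form of the mountain climbing theorem \cite{Whi}, which also underlies the homogeneity properties of the pseudo-arc in \cite{IS}. The spirals in Section~\ref{sect:many} are variants of those of Waraszkiewicz \cite{War}. We include proofs of the versions we need.

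\section{Preliminaries}\label{sect:prelim}

Here we fix the terminology and introduce the spaces of codes.

\subsection{Notation}

All Banach spaces are complex, and an isometry is a surjective linear isometry. We write $\Disc$ for the closed unit disc and $\Circ$ for the unit circle. Our reference for descriptive set theory is \cite{Kec}.

A \emph{continuum} is a non-empty compact connected metrizable space. A \emph{pointed continuum} $X$ has a distinguished point, always denoted by $o$. Maps between pointed continua are assumed to be continuous and to preserve $o$. We put
\[
C_o(X):=\{f\in C(X)\colon f(o)=0\}=C_0(X\setminus\{o\}).
\]
By the Banach--Stone theorem, $C_o(X)$ and $C_o(X')$ are isometric if and only if $X$ and $X'$ are homeomorphic as pointed continua.

Given a group $\Lambda$, a \emph{$\Lambda$-continuum} is a pointed continuum on which $\Lambda$ acts by homeomorphisms fixing $o$. For $\gamma\in\Lambda$ and a function $f$ we write $\gamma f:=f\circ\gamma^{-1}$. Throughout, $\Gamma$ is the free group on generators $\gamma_1,\gamma_2,\ldots$, its unit is $e$, and $\Gamma_n$ is the subgroup generated by $\gamma_1,\ldots,\gamma_n$.

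We shall use the boundary bumping theorem, see \cite[Theorem 5.4]{Nad}.

\begin{fact}\label{fact:bump}
If $A$ is a non-empty proper closed subset of a continuum, then every component of $A$ meets the boundary of $A$.
\end{fact}

\subsection{Polish spaces of seminorms}

Let $I$ be a countably infinite set and let $z_i$, $i\in I$, be the coordinate functions on $\Disc^I$. Denote by $\A_I$ the countable algebra of polynomials in $z_i$ and $\overline{z_i}$ with coefficients in $\Rat+i\Rat$ and without constant term.

\begin{definition}
For a continuum $K\subseteq\Disc^I$ containing $0$, we define a seminorm on $\A_I$ by
\[
\mu_K(p):=\max_{x\in K}|p(x)|.
\]
We denote by $\CC_I$ the set of all these seminorms, with the topology inherited from $\Rea^{\A_I}$.
\end{definition}

The distinguished point of such a continuum $K$ is $0$. By the Stone--Weierstrass theorem, the Hausdorff completion of $(\A_I,\mu_K)$ is $C_o(K)$. Every pointed continuum $X$ has a code in $\CC_I$, because a dense sequence in the unit ball of $C_o(X)$ defines an embedding of $X$ into $\Disc^I$.

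\begin{lemma}\label{lem:codes}
The map $K\mapsto\mu_K$ is a homeomorphism from the space of subcontinua of $\Disc^I$ containing $0$, with the Hausdorff metric, onto $\CC_I$. In particular, $\CC_I$ is compact and metrizable.

Moreover, for every neighborhood $U$ of $\mu_K$ there is a finite set $F\subseteq I$ such that $\mu_{K'}\in U$ whenever $K'$ and $K$ have the same projection to $\Disc^F$.
\end{lemma}

\begin{proof}
The domain is compact. The map is continuous because polynomials are uniformly continuous on $\Disc^I$. If $x\in K\setminus K'$, then some continuous function vanishes on $K'$ and equals $1$ at $x$. Approximating it by an element of $\A_I$, we see that $\mu_K\neq\mu_{K'}$. The last assertion holds because a basic neighborhood involves finitely many polynomials.
\end{proof}

From now on we identify $K$ with $\mu_K$.

\subsection{Invariant codes}\label{subsec:invariant}

We now fix the index sets
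\[
J:=(\Nat\times\Nat)\cup\Nat,\qquad I:=\Gamma\times J,
\]
and put $J_n:=(\{1,\ldots,n\}\times\Nat)\cup\{1,\ldots,n\}$. We call $\{i\}\times\Nat\subseteq J$ the \emph{$i$-th block}. The blocks will carry maps onto a prescribed continuum, while the indices from $\Nat\subseteq J$ are left free.

The group $\Gamma$ acts on $\Disc^I$ by $(\gamma x)(\delta,j):=x(\gamma^{-1}\delta,j)$. Since $\gamma z_{\delta,j}=z_{\gamma\delta,j}$, it acts also on $\A_I$. For $i\in\Nat$ we define $\rho_i\colon\Disc^I\to\Disc^\Nat$ by $\rho_i(x):=\big(x(e,(i,k))\big)_{k\in\Nat}$.

\begin{definition}
Let $\GG$ be the set of all $\Gamma$-invariant $K\in\CC_I$. For $Y\in\CC_\Nat$ put
\[
\GG_Y:=\{K\in\GG\colon \rho_i(K)=Y\text{ for every }i\in\Nat\}.
\]
\end{definition}

Both sets are closed in $\CC_I$, so they are compact metrizable spaces. Their elements are produced as follows.

\begin{notation}\label{not:coding}
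Let $X$ be a $\Gamma$-continuum and let $\xi=(\xi_j)_{j\in J}$ be a family in the unit ball of $C_o(X)$. We define $\Xi\colon X\to\Disc^I$ by
\[
\Xi(x)(\delta,j):=\xi_j(\delta^{-1}x),
\]
and we put $K(X,\xi):=\Xi(X)$. The map $\Xi$ is $\Gamma$-equivariant, so $K(X,\xi)\in\GG$.
\end{notation}

For example, let $\Gamma$ act trivially on $Y$, and use the coordinate functions of $Y$ in every block. This shows that $\GG_Y\neq\emptyset$. The following observation is immediate from the definitions.

\begin{fact}\label{fact:agree}
Let $K\in\GG$, let $X$ be a $\Gamma$-continuum, and let $\pi\colon X\to K$ be a $\Gamma_n$-equivariant surjection. Suppose that $\xi_j=z_{e,j}\circ\pi$ for all $j$ from a set $J'\subseteq J$. Then
\[
z_{\delta,j}\circ\Xi=z_{\delta,j}\circ\pi,\qquad (\delta,j)\in\Gamma_n\times J'.
\]
In particular, $K(X,\xi)$ and $K$ have the same projection to $\Disc^{\Gamma_n\times J'}$.
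\end{fact}

\section{Equivariant extensions}\label{sect:extensions}

In this section we show that a given unit vector can be moved to another one after the continuum is enlarged. The enlargement has to preserve connectedness and the symmetries already present. The precise statement is the following.

\begin{proposition}\label{prop:extension}
Let $K$ be a $\Gamma_n$-continuum and let $f,g\in C_o(K)$ have norm one. Then there are a $\Gamma$-continuum $X$, a $\Gamma_n$-equivariant surjection $\pi\colon X\to K$, and a continuous function $u\colon X\to\Circ$ with $u(o)=1$ such that
\[
f\circ\pi=u\cdot\gamma_{n+1}(g\circ\pi).
\]
\end{proposition}

We first match the absolute values and then the arguments. For the former we need to amalgamate over the interval. By a \emph{height function} on a pointed continuum we mean a continuous map onto $[0,1]$ which vanishes at $o$.

\begin{lemma}\label{lem:mountain}
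Let $a$ and $b$ be height functions on pointed continua $X$ and $X'$. Then the set $\{(x,y)\in X\times X'\colon a(x)=b(y)\}$ contains a continuum which contains $(o,o)$ and projects onto both $X$ and $X'$.
\end{lemma}

\begin{proof}
Fix compatible metrics, use the maximum metric on $X\times X'$, and let $\omega$ be a common modulus of continuity of $a$ and $b$. Let $\varepsilon>0$. By connectedness there is an $\varepsilon$-dense sequence $o=x_0,x_1,\ldots,x_M$ in $X$ such that consecutive terms are $\varepsilon$-close and $a(x_M)=1$. Choose $o=y_0,\ldots,y_N$ in $X'$ in the same way, with $b(y_N)=1$. Let $\varphi\colon[0,M]\to[0,1]$ and $\psi\colon[0,N]\to[0,1]$ be the piecewise affine functions interpolating the values $a(x_i)$ and $b(y_j)$. On the rectangle $R:=[0,M]\times[0,N]$ put
\[
h(s,t):=\varphi(s)-\psi(t).
\]

We claim that $(0,0)$ and $(M,N)$ lie in the same component $Z$ of $h^{-1}(0)$. If not, then $h^{-1}(0)$ is the union of two disjoint compact sets $Z_-\ni(0,0)$ and $Z_+\ni(M,N)$. Take a continuous function $\chi\colon R\to\Rea$ which equals $\pm1$ on $Z_\pm$. Then $\chi+ih$ has no zero on $R$. Along the bottom and the right side of $R$ we have $h\geq0$, so there $\chi+ih$ passes from $-1$ to $1$ in the closed upper half-plane. Along the other two sides it returns to $-1$ in the closed lower half-plane. Thus it has non-zero winding number along the boundary of $R$, a contradiction.

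Let $Z_\varepsilon$ be the set of those pairs $(x_i,y_j)$ for which $Z$ meets the closed square with center $(i,j)$ and side $1$. Then $(o,o)\in Z_\varepsilon$, and both projections of $Z_\varepsilon$ are $\varepsilon$-dense because $Z$ projects onto both sides of $R$. We have $|a(x)-b(y)|\leq\omega(\varepsilon)$ for $(x,y)\in Z_\varepsilon$. Since $Z$ is connected, any two points of $Z_\varepsilon$ are joined by a sequence in $Z_\varepsilon$ whose consecutive terms are $\varepsilon$-close. Hence any Hausdorff limit of sets $Z_{\varepsilon_k}$ with $\varepsilon_k\to0$ is a continuum with the required properties.
\end{proof}

\begin{lemma}\label{lem:HNN}
Let $a$ and $b$ be height functions on a $\Gamma_n$-continuum $K$. Then there are a $\Gamma$-continuum $X$ and a $\Gamma_n$-equivariant surjection $\pi\colon X\to K$ such that $a\circ\pi=\gamma_{n+1}(b\circ\pi)$.
\end{lemma}

\begin{proof}
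Write $\tau:=\gamma_{n+1}$. Let $X_0$ be the compact set of all maps $x\colon\Gamma_{n+1}\to K$ such that
\begin{align}
x(\delta\gamma)&=\gamma^{-1}x(\delta), &&\delta\in\Gamma_{n+1},\ \gamma\in\Gamma_n,\label{eq:equivariant}\\
a(x(\delta))&=b(x(\delta\tau)), &&\delta\in\Gamma_{n+1}.\label{eq:edge}
\end{align}
The group $\Gamma_{n+1}$ acts on $X_0$ by $(\gamma x)(\delta):=x(\gamma^{-1}\delta)$. The constant map with value $o$ is a fixed point, and we take it as the distinguished point. Its component $X$ in $X_0$ is therefore invariant. Letting $\gamma_k$ act trivially for $k>n+1$, we make $X$ a $\Gamma$-continuum.

Put $\pi(x):=x(e)$. By \eqref{eq:equivariant}, $\pi$ is $\Gamma_n$-equivariant. By \eqref{eq:edge},
\[
b(\pi(\tau^{-1}x))=b(x(\tau))=a(\pi(x)),\qquad x\in X.
\]
It remains to show that $\pi(X)=K$.

Consider the graph with vertex set $\Gamma_{n+1}/\Gamma_n$ in which every $\delta\in\Gamma_{n+1}$ is an edge joining $\delta\Gamma_n$ and $\delta\tau\Gamma_n$. Since $\Gamma_{n+1}=\Gamma_n*\langle\tau\rangle$, this graph is a tree, see \cite[Chapter I]{Ser}. Enumerate its vertices as $d_0\Gamma_n,d_1\Gamma_n,\ldots$, with $d_0=e$, so that every vertex except the first is adjacent to exactly one earlier vertex.

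The maps $x$ satisfying \eqref{eq:equivariant} correspond homeomorphically to arbitrary sequences $x_k:=x(d_k)$ in $K$. In these coordinates, \eqref{eq:edge} consists of one equation for each edge. For the edge joining the $k$-th vertex to an earlier one, it has the form
\[
a_k(x_{i(k)})=b_k(x_k),\qquad\text{where } i(k)<k.
\]
Here $a_k$ and $b_k$ are $\Gamma_n$-translates of $a$ and $b$ in some order, so they are height functions.

We construct continua $Z_k\subseteq K^{k+1}$ which contain $(o,\ldots,o)$, satisfy the first $k$ equations, and project onto every factor. Put $Z_0:=K$. Given $Z_{k-1}$, the map $(x_0,\ldots,x_{k-1})\mapsto a_k(x_{i(k)})$ is a height function on it. We apply Lemma~\ref{lem:mountain} to this function and to $b_k$, and obtain a continuum $Z_k\subseteq Z_{k-1}\times K$ which projects onto both $Z_{k-1}$ and $K$. The inverse limit of the $Z_k$ is a subcontinuum of $X_0$ containing the distinguished point, so it is contained in $X$. Its image under $\pi$ is $Z_0=K$.
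\end{proof}

\begin{lemma}\label{lem:phase}
Let $X$ be a $\Gamma$-continuum and let $f,g\in C_o(X)$ satisfy $|f|=|g|$. Then there are a $\Gamma$-continuum $X'$, a $\Gamma$-equivariant surjection $\pi\colon X'\to X$, and a continuous function $u\colon X'\to\Circ$ with $u(o)=1$ such that $f\circ\pi=u\cdot(g\circ\pi)$.
\end{lemma}

\begin{proof}
Put
\[
X':=\{(x,w)\in X\times\Circ^\Gamma\colon f(\delta^{-1}x)=w(\delta)\,g(\delta^{-1}x)\text{ for every }\delta\in\Gamma\}.
\]
This compact set is invariant under the action $\gamma(x,w):=(\gamma x,w(\gamma^{-1}\,\cdot\,))$. It contains the fixed point $(o,\mathbf{1})$, which we take as the distinguished point. Let $\pi(x,w):=x$ and $u(x,w):=w(e)$. Since $|f|=|g|$, every fiber of $\pi$ is a product of singletons and circles. So $\pi$ is a closed surjection with connected fibers onto a connected space, and hence $X'$ is connected.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extension}]
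As $K$ is connected, $|f|$ and $|g|$ are height functions. Lemma~\ref{lem:HNN} gives $\pi_1\colon X_1\to K$ with $|f\circ\pi_1|=|\gamma_{n+1}(g\circ\pi_1)|$. Applying Lemma~\ref{lem:phase} to the functions $f\circ\pi_1$ and $\gamma_{n+1}(g\circ\pi_1)$, we get $\pi_2\colon X\to X_1$ and $u$. Since $\pi_2$ commutes with $\gamma_{n+1}$, the map $\pi:=\pi_1\circ\pi_2$ works.
\end{proof}

\section{Generic invariant codes}\label{sect:generic}

This section contains the proof of Theorem~\ref{thm:A}, which is a consequence of the following result.

\begin{theorem}\label{thm:generic}
There is a $G_\delta$-set $\WW\subseteq\GG$ with the following properties.
\begin{enumerate}
\item Every $K\in\WW$ is a Wood continuum.
\item For every non-degenerate $Y\in\CC_\Nat$, the set $\WW\cap\GG_Y$ is dense in $\GG_Y$.
\end{enumerate}
In particular, every continuum is a continuous image of a Wood continuum.
\end{theorem}

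\begin{proof}
For $p,q\in\A_I$ and $k\geq2$, let $\UU(p,q,k)$ be the set of those $K\in\GG$ for which either $|\mu_K(p)-\mu_K(q)|>1/k$, or there are $\gamma\in\Gamma$ and $r\in\A_I$ such that
\begin{equation}\label{eq:move}
\max_{x\in K}\big||1+r(x)|-1\big|<\frac1k\qquad\text{and}\qquad \mu_K\big(p-(1+r)\cdot\gamma q\big)<\frac2k.
\end{equation}
By Lemma~\ref{lem:codes}, this set is open in $\GG$. Let $\WW$ be the intersection of all the sets $\UU(p,q,k)$, with the degenerate continuum $\{0\}$ removed. It is a $G_\delta$-set.

\smallskip
(1) Let $K\in\WW$, let $f,g\in C_o(K)$ have norm one, and let $k\geq2$. Choose $p,q\in\A_I$ with $\|f-p\|<1/(2k)$ and $\|g-q\|<1/(2k)$, where the norms are taken on $K$. Then $|\mu_K(p)-\mu_K(q)|<1/k$, so there are $\gamma$ and $r$ satisfying \eqref{eq:move}. The function $u:=(1+r)/|1+r|$ is continuous and unimodular on $K$, and $\|u-(1+r)\|<1/k$. Since $K$ is $\Gamma$-invariant, $Th:=u\cdot\gamma h$ defines an isometry of $C_o(K)$. We have
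\[
\|f-Tg\|\leq\|f-p\|+\|p-(1+r)\cdot\gamma q\|+\|1+r-u\|\,\|q\|+\|q-g\|<\frac5k.
\]
Thus $C_o(K)$ is almost transitive.

\smallskip
(2) Since $\{0\}\notin\GG_Y$, by the Baire theorem it suffices to show that each $\UU(p,q,k)\cap\GG_Y$ is dense in $\GG_Y$. Let $K\in\GG_Y\setminus\UU(p,q,k)$ and let $U$ be a neighborhood of $K$. Then $|\mu_K(p)-\mu_K(q)|\leq1/k$. Both $\mu_K(p)$ and $\mu_K(q)$ are positive, as otherwise \eqref{eq:move} would hold with $\gamma=e$ and $r=0$.

Choose $n$ such that $\Gamma_n\times J_n$ contains the indices of all variables of $p$ and $q$, as well as the finite set which Lemma~\ref{lem:codes} assigns to $K$ and $U$. We regard $K$ as a $\Gamma_n$-continuum and apply Proposition~\ref{prop:extension} to $f:=p/\mu_K(p)$ and $g:=q/\mu_K(q)$. We obtain $X$, $\pi$ and $u$. Put
\[
\xi_{n+1}:=\frac{u-1}{2},\qquad \xi_j:=z_{e,j}\circ\pi\quad\text{for } j\in J\setminus\{n+1\},
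\]
and let $K':=K(X,\xi)$. By Fact~\ref{fact:agree}, $K'$ and $K$ have the same projection to the coordinates from $\Gamma_n\times(J\setminus\{n+1\})$. Hence $K'\in U\cap\GG_Y$. The same fact gives $p\circ\Xi=p\circ\pi$ and $q\circ\Xi=q\circ\pi$.

Let $r:=2z_{e,n+1}$, so that $(1+r)\circ\Xi=u$. Since $\Xi$ is $\Gamma$-equivariant, on $K'=\Xi(X)$ we have
\[
|1+r|=1\qquad\text{and}\qquad \frac{p}{\mu_K(p)}=(1+r)\cdot\frac{\gamma_{n+1}q}{\mu_K(q)}.
\]
As $\mu_{K'}(p)=\mu_K(p)$, it follows that
\[
\mu_{K'}\big(p-(1+r)\cdot\gamma_{n+1}q\big)=|\mu_K(p)-\mu_K(q)|\leq\frac1k.
\]
So $K'\in\UU(p,q,k)$, which proves (2).

\smallskip
Finally, every non-degenerate continuum is homeomorphic to some $Y\in\CC_\Nat$. The set $\WW\cap\GG_Y$ is non-empty, and $\rho_1$ maps each of its elements onto $Y$. A degenerate continuum is an image of any continuum.
\end{proof}

\begin{corollary}\label{cor:solenoid}
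There is a Wood continuum which admits an essential map to the circle and does not embed in the plane. In particular, it is not tree-like and it is not the pseudo-arc.
\end{corollary}

\begin{proof}
Let $K$ be a Wood continuum which maps onto the dyadic solenoid. Then there are continuous surjections $\varphi_n\colon K\to\Circ$, $n\geq0$, with $\varphi_{n+1}^2=\varphi_n$. Suppose that $\varphi_n=e^{i\beta_n}$ with $\beta_n\colon K\to\Rea$ continuous for every $n$. Then $2\beta_{n+1}-\beta_n$ is constant, so the oscillation of $\beta_n$ tends to zero. This contradicts the surjectivity of $\varphi_n$. So some $\varphi_n$ is essential, which is impossible on a tree-like continuum such as the pseudo-arc. By a theorem of Fort \cite{Fort}, the dyadic solenoid is not a continuous image of a plane continuum, so $K$ is not planar.
\end{proof}

\section{The number of Wood continua}\label{sect:many}

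Here we prove Theorem~\ref{thm:B}. Its first two parts are obtained in Subsection~\ref{subsec:incomparable} and the third in Subsection~\ref{subsec:nonsmooth}. In both cases we apply Theorem~\ref{thm:generic} to a continuous family of spirals.

\subsection{Incomparable examples}\label{subsec:incomparable}

The aim of this subsection is the following result.

\begin{theorem}\label{thm:many}
There is a family of $2^{\aleph_0}$ Wood continua, none of which is a continuous image of another. Moreover, no continuum maps onto all Wood continua.
\end{theorem}

For $t\in2^\Nat$, let $\theta_t\colon[0,\infty)\to\Rea$ be the function which is affine between consecutive integers and satisfies
\[
\theta_t(0)=0,\qquad \theta_t(k)=(-1)^k\big(10k+5t_{\lceil k/2\rceil}\big),\quad k\in\Nat.
\]
Put
\[
w_t(s):=\Big(1+\frac1{1+s}\Big)e^{i\theta_t(s)},\qquad S_t:=\Circ\cup w_t([0,\infty)).
\]
The set $S_t$ is the closure of the ray $w_t([0,\infty))$, so it is a continuum. We take $w_t(0)=2$ as its distinguished point. The parameter of a point $w$ of the ray is $s(w)=(|w|-1)^{-1}-1$. For $m>0$, the boundary of the arc $w_t([0,m])$ in $S_t$ is $\{w_t(m)\}$.

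\begin{lemma}\label{lem:spirals}
A continuum $K$ maps continuously onto $S_t$ for only countably many $t\in2^\Nat$.
\end{lemma}

\begin{proof}
Since $C(K)$ is separable, it suffices to prove the following. If $\varphi\colon K\to S_t$ and $\psi\colon K\to S_{t'}$ are continuous surjections with $\|\varphi-\psi\|<1/100$, then $t=t'$.

Fix $l\in\Nat$ and $x_0\in K$ with $\varphi(x_0)=2$. Let $K_0$ be the component of $x_0$ in $\varphi^{-1}(w_t([0,2l]))$. By Fact~\ref{fact:bump}, we have $\varphi(K_0)=w_t([0,2l])$. On $K_0$, the formula
\[
\beta:=\theta_t\circ s\circ\varphi+\operatorname{Arg}(\psi/\varphi)
\]
defines a continuous argument of $\psi$, and the second summand is smaller than $1/50$ in absolute value. The endpoints of the interval $\theta_t([0,2l])$ are $\theta_t(2l-1)$ and $\theta_t(2l)$. So the endpoints of $\beta(K_0)$ lie within $1/50$ of these two numbers.

We have $|\psi(x_0)|>1.99$, so $s(\psi(x_0))<1/99$ and $|\theta_{t'}(s(\psi(x_0)))|<1$. Since also $|\beta(x_0)|<1$, we get $\beta(x_0)=\theta_{t'}(s(\psi(x_0)))$. Choose $m\in\Nat$ with $10m>\max_{K_0}|\beta|$, and let $K_1$ be the component of $x_0$ in $K_0\cap\psi^{-1}(w_{t'}([0,m]))$. Two continuous arguments of $\psi$ on $K_1$ which agree at $x_0$ are equal, so
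\[
\beta=\theta_{t'}\circ s\circ\psi\quad\text{on }K_1.
\]
By the choice of $m$, the set $\psi(K_1)$ does not contain $w_{t'}(m)$. Fact~\ref{fact:bump}, applied in $K_0$, now gives $K_1=K_0$. Consequently,
\[
\beta(K_0)=\theta_{t'}([\sigma,\sigma'])\qquad\text{for some }0\leq\sigma\leq\sigma'\text{ with }\sigma<1.
\]

The function $\theta_{t'}$ is non-positive on $[0,1]$, while $\beta$ takes a positive value. Hence $\sigma'>1$, and $j:=\lfloor\sigma'\rfloor$ belongs to $[\sigma,\sigma']$. The numbers $\theta_{t'}(k)$ alternate in sign and increase in absolute value, so $\theta_{t'}(j)$ is an endpoint of $\theta_{t'}([\sigma,\sigma'])$. Therefore $|\theta_{t'}(j)-\theta_t(i)|<1/50$ for some $i\in\{2l-1,2l\}$. Both numbers are integers, so they are equal. This forces $j=i$ and $t'_l=t_l$. As $l$ was arbitrary, $t=t'$.
\end{proof}

\begin{notation}
We put $Y_t:=\{((w-2)/4,0,0,\ldots)\colon w\in S_t\}\in\CC_\Nat$ and $\GG_t:=\GG_{Y_t}$.
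\end{notation}

The map $t\mapsto S_t$ is continuous for the Hausdorff metric. Hence $\{(t,K)\colon K\in\GG_t\}$ is a closed subset of $2^\Nat\times\GG$.

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By Theorem~\ref{thm:generic}, the Borel set $\{(t,K)\colon K\in\WW\cap\GG_t\}$ has non-empty section over every $t$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec} provides a Baire measurable map $t\mapsto K_t\in\WW\cap\GG_t$. It is continuous on a dense $G_\delta$-set $D\subseteq2^\Nat$. Consider
\[
R:=\{(t,t')\in D\times D\colon K_t\text{ maps continuously onto }S_{t'}\}.
\]
By the Tietze theorem, $(t,t')\in R$ if and only if $F(K_t)=S_{t'}$ for some $F\in C(\Disc^I)$. So $R$ is analytic. Its vertical sections are countable by Lemma~\ref{lem:spirals}, and hence $R$ is meager by the Kuratowski--Ulam theorem. By the Mycielski--Kuratowski theorem \cite[Theorem 19.1]{Kec}, there is a Cantor set $P\subseteq D$ such that $(t,t')\notin R$ for distinct $t,t'\in P$. Since $K_{t'}$ maps onto $S_{t'}$, the continuum $K_t$ does not map onto $K_{t'}$ for such $t$ and $t'$.

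A continuum mapping onto all Wood continua would map onto every $S_t$, which Lemma~\ref{lem:spirals} excludes.
\end{proof}

\subsection{The isometry relation}\label{subsec:nonsmooth}

We now show that there are no Borel complete invariants, even on the set $\WW$ from Theorem~\ref{thm:generic}.

\begin{theorem}\label{thm:nonsmooth}
There is no Borel map $\Phi$ from $\WW$ to a Polish space such that, for all $K,K'\in\WW$, we have $\Phi(K)=\Phi(K')$ if and only if $C_o(K)$ and $C_o(K')$ are isometric.
\end{theorem}

The proof needs two lemmas. The first is a zero-one law, and it is the reason why the definition of $\GG_Y$ uses infinitely many blocks.

\begin{lemma}\label{lem:zeroone}
Let $\Phi$ be a Borel map from $\WW$ to a Polish space which is constant on isometry classes. Then, for every non-degenerate $Y\in\CC_\Nat$, the map $\Phi$ is constant on a comeager subset of $\GG_Y$.
\end{lemma}

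\begin{proof}
For $n\in\Nat$, let $\sigma_n$ denote the automorphism of $\Gamma$ which exchanges $\gamma_i$ and $\gamma_{n+i}$ for $i\leq n$ and fixes the other generators. We denote by $\sigma_n$ also the permutation of $J$ which exchanges $(i,k)$ with $(n+i,k)$ and $i$ with $n+i$, for $i\leq n$ and $k\in\Nat$. The formula
\[
(\sigma_nx)(\delta,j):=x(\sigma_n\delta,\sigma_nj)
\]
defines a homeomorphism of $\Disc^I$ which fixes $0$ and normalizes the action of $\Gamma$. It induces a homeomorphism of $\GG_Y$ which preserves every isometry class. Let $\Sigma$ be the countable group generated by these homeomorphisms.

We claim that $\Sigma$ acts topologically transitively on $\GG_Y$. Let $U_1$ and $U_2$ be neighborhoods of $K_1,K_2\in\GG_Y$. Choose $n$ such that $\Gamma_n\times J_n$ contains the finite sets which Lemma~\ref{lem:codes} assigns to them. Put $X:=K_1\times K_2$. For $i\leq n$, let $\gamma_i$ act on $X$ as $\gamma_i\times\mathrm{id}$, and let $\gamma_{n+i}$ act as $\mathrm{id}\times\gamma_i$. The remaining generators act trivially. Define
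\begin{align*}
\xi_j(x_1,x_2)&:=x_1(e,j) &&\text{for } j\in J\setminus\sigma_nJ_n,\\
\xi_{\sigma_nj}(x_1,x_2)&:=x_2(e,j) &&\text{for } j\in J_n.
\end{align*}
Then $K:=K(X,\xi)$ belongs to $\GG_Y$. On the coordinates from $\Gamma_n\times J_n$, the continuum $K$ has the same projection as $K_1$, and $\sigma_nK$ has the same projection as $K_2$. Thus $K\in U_1$ and $\sigma_nK\in U_2$, which proves the claim.

By Theorem~\ref{thm:generic}, the Borel set $H:=\bigcap_{\sigma\in\Sigma}\sigma(\WW\cap\GG_Y)$ is comeager in $\GG_Y$. For every open set $O$ in the range space, $H\cap\Phi^{-1}(O)$ is $\Sigma$-invariant. So it is meager or comeager by \cite[Theorem 8.46]{Kec}. Letting $O$ run through a countable basis, we obtain the conclusion.
\end{proof}

The second lemma is a routine variant of the Montgomery--Novikov theorem \cite[Theorem 16.1]{Kec}.

\begin{lemma}\label{lem:quantifier}
For every Borel set $B\subseteq\GG$ and every open set $U\subseteq\GG$, the set
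\[
B_U:=\{t\in2^\Nat\colon B\cap U\cap\GG_t\text{ is non-meager in }\GG_t\}
\]
is Borel.
\end{lemma}

\begin{proof}
For an open set $V\subseteq\GG$, the set $T_V:=\{t\colon\GG_t\cap V\neq\emptyset\}$ is the projection of a $\sigma$-compact set, so it is Borel. If $B$ is open, then $B_U=T_{B\cap U}$. The assertion passes to countable unions. It passes to complements because
\[
(\GG\setminus B)_U=\bigcup_{V}(T_V\setminus B_V),
\]
where $V$ runs through those members of a countable basis of $\GG$ which are contained in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonsmooth}]
Assume that such a map $\Phi$ exists. By Lemma~\ref{lem:zeroone}, for every $t\in2^\Nat$ the map $\Phi$ takes a constant value $\Psi(t)$ on a comeager subset of $\GG_t$. For an open set $O$ we have $\Psi(t)\in O$ if and only if $\Phi^{-1}(O)\cap\GG_t$ is non-meager in $\GG_t$. So $\Psi$ is Borel by Lemma~\ref{lem:quantifier}.

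Suppose that $t$ and $t'$ differ in finitely many coordinates. Then $w_t(s)=w_{t'}(s)$ for all large $s$. Hence the map $w_t(s)\mapsto w_{t'}(s)$, extended by the identity on $\Circ$, induces a pointed homeomorphism $h\colon Y_t\to Y_{t'}$. After grouping the coordinates of $\Disc^I$ into blocks, every member of $\GG_t$ is a subset of $(Y_t^\Nat\times\Disc^\Nat)^\Gamma$. Applying $h$ in every factor $Y_t$, we get a $\Gamma$-equivariant homeomorphism of this set onto $(Y_{t'}^\Nat\times\Disc^\Nat)^\Gamma$ which fixes $0$. It induces a homeomorphism of $\GG_t$ onto $\GG_{t'}$ which preserves isometry classes. Since homeomorphisms preserve comeager sets, $\Psi(t)=\Psi(t')$.

By \cite[Theorem 8.46]{Kec} again, $\Psi$ is constant on a comeager set $D\subseteq2^\Nat$. For $t\in D$ pick $K_t\in\WW\cap\GG_t$ with $\Phi(K_t)=\Psi(t)$. The spaces $C_o(K_t)$, $t\in D$, are all isometric, so the continua $K_t$ are all homeomorphic. Thus a single continuum maps onto $S_t$ for every $t$ from the uncountable set $D$. This contradicts Lemma~\ref{lem:spirals}.
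\end{proof}

\section{Codes with a \texorpdfstring{$G_\delta$}{Gdelta} isometry class}\label{sect:Gdelta}

In this short section we prove Theorem~\ref{thm:C}. It shows in what sense the pseudo-arc is unique after all. The argument follows that of \cite[Lemma 3.1]{CDDK2}. For a pointed continuum $X$ we put
\[
\langle X\rangle:=\{K\in\CC_I\colon C_o(K)\text{ is isometric to }C_o(X)\}.
\]

\begin{theorem}\label{thm:Gdelta}
Let $X$ be a non-degenerate pointed continuum. Then $\langle X\rangle$ is dense in $\CC_I$. If $X$ is the pseudo-arc, then $\langle X\rangle$ is a $G_\delta$-set. Otherwise it is meager and it is not a $G_\delta$-set.
\end{theorem}

\begin{proof}
Let $K\in\CC_I$, let $F\subseteq I$ be finite, and let $\varepsilon>0$. There is a polygonal path $c\colon[0,1]\to\Disc^F$ with $c(0)=0$ whose image is within Hausdorff distance $\varepsilon$ of the projection of $K$. Take a height function $a$ on $X$ and an embedding $\iota\colon X\to\Disc^{I\setminus F}$ with $\iota(o)=0$. The continuum $\{(c(a(x)),\iota(x))\colon x\in X\}$ belongs to $\langle X\rangle$, and its projection to $\Disc^F$ is $c([0,1])$. This proves the density.

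Bing proved that pseudo-arcs form a $G_\delta$-subset of the space of subcontinua of the Hilbert cube \cite{Bing51}, and that the pseudo-arc is homogeneous \cite{Bing48}. So the pseudo-arcs containing $0$ form a single class $\langle X\rangle$, which is a dense $G_\delta$-set. Any other class is disjoint from it, hence meager. Being dense, such a class cannot be a $G_\delta$-set.
\end{proof}

\section{Open questions and remarks}\label{sect:questions}

Our construction gives no control over the first \v{C}ech cohomology group. Both Lemma~\ref{lem:HNN} and Lemma~\ref{lem:phase} may create essential maps to the circle. So the uniqueness problem remains open in the following restricted form.

\begin{question}
Is the pseudo-arc the only tree-like Wood continuum? Is it the only planar one?
\end{question}

By Theorem~\ref{thm:generic}, there is no restriction on the continuous images of Wood continua. Subcontinua are a different matter, since they have dimension at most one.

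\begin{question}
Which continua embed into a Wood continuum? Does every one-dimensional hereditarily indecomposable continuum do so?
\end{question}

Theorem~\ref{thm:nonsmooth} is only a first lower bound for the classification problem.

\begin{question}
Can separable almost transitive spaces $C_0(L)$ be classified up to isometry by countable structures? Is their isometry relation a complete orbit equivalence relation?
\end{question}

\end{document}
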